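\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{dm}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\G}{\mathfrak G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathrm{UCorep}(\G)}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\oc}{\otimes_{\mathbb C}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
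\title{Tannaka-Krein duality for coactions of compact quantum groupoids
over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify coactions of compact quantum groupoids on unital $C^*$-algebras by
module $C^*$-categories with a generator. The base is any unital $C^*$-algebra,
and the category of corepresentations need not be semisimple. This removes
regularity, coconnectedness and finiteness from a theorem of Vainerman and
Vallin. For a compact groupoid with a Haar system, the duality holds if and only
if its representations on vector bundles separate its points.
\end{abstract}

\tableofcontents

\section{Introduction}

Woronowicz \cite{W} recovered a compact quantum group from its representations.
Its actions on unital $C^*$-algebras can be recovered as well. After the work of
Pinzari and Roberts \cite{PR}, De Commer and Yamashita \cite{DY} (in the ergodic
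case) and Neshveyev \cite{N} (in general) showed that they correspond to module
$C^*$-categories with a generator. Vainerman and Vallin \cite[Theorem 1.1]{VV1}
proved the same for finite quantum groupoids, that is, weak Hopf $C^*$-algebras,
which are regular and coconnected. They applied this to coideals and to
Yetter-Drinfeld algebras in \cite{VV2,VV3}.

There is also an abstract version of the duality. For a rigid $C^*$-tensor
category with simple unit, Jones and Penneys \cite{JP1} identify cyclic module
$C^*$-categories with $C^*$-algebra objects. When the category acts on an operator
algebra, these objects are realized as inclusions, see \cite{JP2} and, for
reducible inclusions, the work of Hataishi and Hern\'andez Palomares \cite{HH}.

In all these results the tensor category is semisimple, and the proofs decompose
an algebra into isotypical components. This is impossible already for a classical
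compact groupoid with infinitely many orbits, since the endomorphisms of its
trivial representation are the continuous functions on the orbit space. Our
purpose is to prove the duality without semisimplicity and over any unital base.

The paper is organized as follows. In Section 2 we define a compact quantum
groupoid over a unital $C^*$-algebra $R$. It is an involutive bialgebroid with the
Peter-Weyl property and a Haar integral. The definition is modelled on the CQG
algebras of \cite{DK}. Operator algebraic definitions were proposed in
\cite{La,Ti}, and we do not claim that they are equivalent to ours. Coactions are
introduced in Section 3. In general a coaction is given on a dense $*$-subalgebra,
and we work with the universal completion. Sections 4, 5 and 6 prove the main
result.

\begin{theorem}\label{main}
Let $\G$ be a compact quantum groupoid over a unital $C^*$-algebra. The functor
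$A\mapsto(\D_A,A)$ of Section 4 is an equivalence from the first of the following
categories to the second:

(i) unital $\G$-$C^*$-algebras and equivariant unital $*$-homomorphisms;

(ii) pairs $(\M,m)$ formed by a left $\U$-module $C^*$-category and a generator,
and classes of unitary module functors preserving the generators.

The fixed point algebra of $A$ corresponds to $\End(m)$.
\end{theorem}

For compact quantum groups this is the theorem of \cite{DY,N}, with universal
instead of reduced completions. Sections 7 and 8 treat two cases in which
coactions already have a standard meaning.

\begin{theorem}\label{finite}
Every weak Hopf $C^*$-algebra is a compact quantum groupoid over its source
counital subalgebra, with the same unitary corepresentations and the same
$\G$-$C^*$-algebras as in \cite{VV1}. Hence \cite[Theorem 1.1]{VV1} holds without
regularity and without coconnectedness.
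\end{theorem}

This case alone is a modest gain. Coconnectedness is no longer assumed in
\cite{VV3}, and algebraically one can obtain regularity by a twist
\cite[Remark 3.7]{Nik}. The next case is outside the semisimple theory.

\begin{theorem}\label{classical}
Let $\Gamma$ be a compact Hausdorff groupoid with a Haar system, and let
$\mathrm{Rep}(\Gamma)$ be the category of its unitary representations on vector
bundles. The functor $A\mapsto(\D_A,A)$, from unital $C^*$-algebras with a
continuous action of $\Gamma$ to $\mathrm{Rep}(\Gamma)$-module $C^*$-categories
with a generator, is an equivalence if and only if the coefficients of these
representations separate the points of $\Gamma$.
\end{theorem}

So the Peter-Weyl property cannot be omitted from Theorem \ref{main}.
Example \ref{germs} shows that the Haar integral cannot be omitted either.
Non-unital bases are not treated.

The formulas for the product and the involution of the reconstructed algebra are
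adapted from \cite{N,VV1}, and its description as a coend is as in
\cite{Hai,JP2,HH}. The new part is what replaces the isotypical decomposition.
Every vector of a comodule comes from a unitary corepresentation
(Proposition \ref{gen}), and every vector of a unitary corepresentation factors
through a function of its own averaged rank one operator
(Proposition \ref{factor}).

We refer to \cite{Bo} for bialgebroids, to \cite{BNS,NV} for weak Hopf
$C^*$-algebras and to \cite{L} for Hilbert modules. Inner products are linear in
the second variable, and identity morphisms are often denoted by $1$.

\section{Compact quantum groupoids, their comodules and corepresentations}

{\bf 1. Bialgebroids and comodules.}
Fix a unital $C^*$-algebra $R$. Let $B$ be a unital complex algebra with a unital
homomorphism $s:R\to B$ and a unital antihomomorphism $t:R\to B$ whose images
commute. It is an $R$-bimodule by $r\cdot b\cdot r'=b\,t(r)s(r')$. For a right
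$R$-module $V$ we write $V\ot_tB$ for the corresponding algebraic tensor product,
so $vr\ot b=v\ot b\,t(r)$. The algebra $B$ acts on $V\ot_tB$ by left
multiplication in the second factor.

A {\em right bialgebroid} \cite[Definition 3.1]{Bo} is such an algebra with
bimodule maps $\Delta:B\to B\ot_tB$, $b\mapsto b_1\ot b_2$, and $\ve:B\to R$,
which are coassociative and counital and satisfy
\begin{gather*}
s(r)b_1\ot b_2=b_1\ot t(r)b_2,\qquad \Delta(1)=1\ot1,\qquad
\Delta(bb')=b_1b_1'\ot b_2b_2',\\
\ve(1)=1,\qquad \ve(bb')=\ve(s(\ve(b))b')=\ve(t(\ve(b))b').
\end{gather*}
We call it {\em involutive} if it carries a conjugate linear algebra automorphism
$\kappa$ with
$$
\kappa^2=\mathrm{id},\qquad \kappa(s(r))=t(r^*),\qquad \ve(\kappa(b))=\ve(b)^*.
$$
For a Hopf $*$-algebra one takes $\kappa(b)=S(b)^*$.

A {\em comodule} is a right $R$-module $V$ with a coassociative counital
$R$-linear map $\delta:V\to V\ot_tB$, $v\mapsto v^0\ot v^1$. We write
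$\Hom_R(V,W)$ for the right $R$-linear maps and $\Mor(V,W)$ for the colinear ones
among them. We use the following facts from \cite[Section 3]{Bo}. A comodule is an
$R$-bimodule with $rv=v^0\ve(s(r)v^1)$, colinear maps are bimodule maps, and
\begin{equation}\label{tak}
\delta(rvr')=v^0\ot s(r)v^1s(r'),\qquad rv^0\ot v^1=v^0\ot t(r)v^1.
\end{equation}
Comodules form a monoidal category. The product $V\ot W$ is $V\ot_RW$ with
$\delta(v\ot w)=v^0\ot w^0\ot v^1w^1$, and the unit is $R$ with
$\delta(r)=1\ot s(r)$. We identify $\Mor(R,V)$ with the space
$V^{\G}=\{v:\delta(v)=v\ot1\}$ of {\em invariant} vectors. These vectors commute
with $R$.

\medskip
{\bf 2. Unitary corepresentations.}
An algebraically finitely generated Hilbert $R$-module $E$ has a finite frame
$(e_i)$, so that $\xi=\sum_ie_i\ip{e_i}{\xi}$, and
$\Hom_R(E,E)=\mathcal L(E)$. If $E$ is also a comodule, its {\em coefficients} are
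$u(\xi,\eta)=\eta^1\,t(\ip{\xi}{\eta^0})\in B$. The map $u(\xi,\cdot):E\to B$ is
colinear, and
\begin{equation}\label{coef}
\begin{gathered}
\delta(\eta)=\sum_ie_i\ot u(e_i,\eta),\\
u(\xi r^*,\eta)=u(\xi,\eta)t(r),\qquad \ve(u(\xi,\eta))=\ip\xi\eta .
\end{gathered}
\end{equation}

\begin{definition}
Let $\G=(B,s,t,\Delta,\ve,\kappa)$ be an involutive bialgebroid. Such an $E$ is a
unitary corepresentation if $\kappa(u(\xi,\eta))=u(\eta,\xi)$ for all $\xi,\eta$.
Unitary corepresentations and colinear maps form the category $\U$.
\end{definition}

The letters $E,F,G$ will denote unitary corepresentations.

\begin{lemma}
The left action of $R$ on $E$ is a $*$-representation. The category $\U$ contains
$R$ and is closed under direct sums, ranges of projections, interior tensor
products and adjoints of morphisms.
\end{lemma}
\begin{dm}
By (\ref{tak}) we have $u(\xi,r\eta)=s(r)u(\xi,\eta)$. Hence
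$$
\ip{r^*\xi}{\eta}=\ve\big(s(r^*)u(\eta,\xi)\big)^*=\ve\big(t(r)u(\xi,\eta)\big)
=\ve\big(s(r)u(\xi,\eta)\big)=\ip{\xi}{r\eta}.
$$
The coefficients of $R$ are $t(r^*)s(r')$, and (\ref{tak}) gives
$u(\xi\ot\xi',\eta\ot\eta')=u(\xi,\eta)u(\xi',\eta')$. So $R$ and $E\ot F$ are
unitary. A map $T\in\Hom_R(E,F)$ is colinear if and only if
$u(\zeta,T\eta)=u(T^*\zeta,\eta)$ for all $\zeta,\eta$. Applying $\kappa$ gives
the same condition for $T^*$. The rest is clear.
\end{dm}

Let $\ov E$ be the conjugate space of $E$, with $r\bar\xi r'=\ov{r'^*\xi r^*}$.
For any right $R$-module $V$ we identify
\begin{equation}\label{hom}
V\ot_R\ov E=\Hom_R(E,V),\qquad v\ot\bar\xi=\theta_{v,\xi}:=v\ip{\xi}{\cdot}.
\end{equation}
The identity of $E$ corresponds to $c=\sum_ie_i\ot\bar e_i$. The bimodule maps
$\ev_E(\bar\xi\ot\eta)=\ip\xi\eta$ and $\coev_E(r)=cr$ satisfy the zigzag
identities. We say that $E$ {\em has a conjugate} if the bimodule $\ov E$
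underlies a unitary corepresentation for which these two maps are colinear, and we
then fix such a structure. Since duals of bimodules are unique, this is equivalent
to the existence of a dual of $E$ in $\U$. For a comodule $V$, the identification
(\ref{hom}) then matches invariant vectors with colinear maps.

Suppose that all conjugates exist. For $e\in\Mor(G\ot E,R)$ put
\begin{equation}\label{J}
J_e=(e\ot1)(1\ot\coev_E)\in\Mor(G,\ov E).
\end{equation}
Then $\ev_E(J_e\ot1)=e$, so $J_e\zeta=\bar\xi$ whenever
$e(\zeta\ot\cdot)=\ip\xi\cdot$. We apply this to $\ev_F(1\ot T^*)$ with
$T\in\Mor(F,E)$, to $\ev_F(1\ot\ev_E\ot1)$, and to $\coev_E^*$, which is given by
$\coev_E^*(\xi\ot\zeta)=\ip{\bar\xi}{\zeta}$. It follows that the maps
\begin{equation}\label{three}
\bar\eta\mapsto\ov{T\eta},\qquad \bar\eta\ot\bar\xi\mapsto\ov{\xi\ot\eta},\qquad
\xi\mapsto\bar{\bar\xi}
\end{equation}
are colinear.

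\medskip
{\bf 3. The Haar integral.}

\begin{definition}\label{cqg}
A compact quantum groupoid over $R$ is an involutive bialgebroid with the
following two properties.

(PW) Every unitary corepresentation has a conjugate, and the coefficients of
unitary corepresentations span $B$.

(H) There is a linear map $h:B\to R$ with
$$
h(1)=1,\qquad h(b\,t(r))=rh(b),\qquad b_1s(h(b_2))=t(h(b)),
$$
such that $\mu=h\circ s:R\to R$ is positive and has full support, meaning that
every $r\geq0$ lies in the closure of $\mu(r)R$.
\end{definition}

We fix such a $\G$ until the end of Section 6. By taking direct sums, any finitely
many elements of $B$ can be written as $u(\xi_k,\eta)$, with a common $E$ and a
common $\eta$.

For a comodule $V$ put $\pi_V(v)=v^0h(v^1)$. Then
$\delta(\pi_V(v))=v^0\ot t(h(v^1))=\pi_V(v)\ot1$. So $\pi_V$ is a projection onto
$V^\G$, and these projections commute with colinear maps. In particular
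$\mu=\pi_R$ is a positive projection onto $Z:=R^\G$, which is therefore a central
$C^*$-subalgebra of $R$. Elements of $Z$ act on comodules by colinear maps.

Through (\ref{hom}), $\pi_{V\ot\ov E}$ becomes a projection
$\Pi:\Hom_R(E,V)\to\Mor(E,V)$. Since $S\theta_{v,\xi}T=\theta_{Sv,T^*\xi}$ and the
first map in (\ref{three}) is colinear,
\begin{equation}\label{nat}
\Pi(S\vp T)=S\,\Pi(\vp)\,T\qquad(S\in\Mor(V,W),\ T\in\Mor(F,E)).
\end{equation}
For $\xi\in E$ put $Q_\xi=\Pi(\theta_{\xi,\xi})$. It belongs to $N:=\Mor(E,E)$.

We also need the positive $R$-bimodule map $\tau:\mathcal L(E)\to R$ defined by
$\tau(T)=\ip{c}{(T\ot1)c}$. Under (\ref{hom}) it is the colinear map $\coev_E^*$,
so $\tau\Pi=\mu\tau$ and $\tau(N)\subset Z$. The identity
$T^{1/2}\eta=(1\ot\ev_E)((T^{1/2}\ot1)c\ot\eta)$ gives, as in \cite{LR}, a
constant $C>0$ with
\begin{equation}\label{PP}
C^{-1}\|T\|\leq\|\tau(T)\|\leq C\|T\|\qquad(T\in\mathcal L(E),\ T\geq0).
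\end{equation}

\begin{lemma}\label{pos}
We have $Q_\xi\geq0$, and $\Pi(T^*)=\Pi(T)^*$ for $T\in\Hom_R(E,F)$. The spaces
$\Mor(E,F)$ are norm closed. Thus $\U$ is a rigid $C^*$-tensor category whose unit
has endomorphism algebra $Z$.
\end{lemma}
\begin{dm}
For $T\in N$, (\ref{nat}) gives
$\tau(TQ_\xi T^*)=\mu\tau(\theta_{T\xi,T\xi})\geq0$. By continuity
$\tau(TQ_\xi T^*)\geq0$ for all $T$ in the closure of $N$. Take for $T$ the
positive and negative parts of $\mathrm{Im}\,Q_\xi$, and then the negative part of
$\mathrm{Re}\,Q_\xi$. Since $\tau$ is faithful, all three vanish, so $Q_\xi\geq0$.

A positive $T\in\mathcal L(E)$ equals $\sum_i\theta_{T^{1/2}e_i,T^{1/2}e_i}$. So
$\Pi$ is a positive projection on $\mathcal L(E)$. Hence it is $*$-preserving and
bounded, and its range is closed. Now apply this to $E\oplus F$.
\end{dm}

The next proof uses a finiteness property of the fibres of $N$ over the spectrum
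of $Z$. Such fibres were studied by Zito \cite{Z}.

\begin{proposition}\label{factor}
For every $\xi\in E$ there are $\xi'\in E$ and a continuous function $f$ with
$f(0)=0$ such that $\xi=f(Q_\xi)\xi'$.
\end{proposition}
\begin{dm}
Put $Q=Q_\xi$. By the Cohen-Hewitt factorization theorem \cite[(32.22)]{HR}, the
vectors $f(Q)\xi'$ form a closed subspace. So it suffices to show that $\xi$ lies
in the closure of $QE$. Choose continuous $k_n:[0,\infty)\to[0,1]$, equal to $1$
on $[0,2^{-n-1}]$ and to $0$ on $[2^{-n},\infty)$. Put $\xi_n=k_n(Q)\xi$ and
$r_n=\tau(\theta_{\xi_n,\xi_n})\geq0$. Then $\xi-\xi_n\in QE$, so by (\ref{PP}) it
is enough to prove that $\|r_n\|\to0$.

Fix a character $\omega$ of $Z$. Let $S_\omega$ be the set of $z\in Z$ with
$0\leq z\leq1$ that equal $1$ near $\omega$. The left action of $Z$ is central in
$N$. Let $N_\omega$ be the quotient of $N$ by the closed ideal generated by
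$\ker\omega$. The functional $\omega\tau$ factors through $N_\omega$. For positive
$T\in N$ we have
$$
\|T\|_{N_\omega}\leq\inf_{z\in S_\omega}\|zTz\|
\leq C\inf_{z\in S_\omega}\|z^2\tau(T)\|=C\,\omega\tau(T).
$$
Suppose that the spectrum of $Q$ in $N_\omega$ contains $l$ distinct points.
Choose continuous $f_1,\dots,f_l\geq0$ with sum at most $1$, where $f_j$ equals
$1$ at the $j$-th point. Adding the inequalities for $T=f_j(Q)$ gives
$l\leq C\omega\tau(1)$. So this spectrum is finite, and $k_n(Q)^2Q$ vanishes in
$N_\omega$ for some $n$.

For this $n$, the element $\mu(r_n)=\tau(k_n(Q)^2Q)$ belongs to $\ker\omega$. By
full support, $r_n$ lies in the closure of $(\ker\omega)R$. Given $\epsilon>0$,
there is therefore $z\in S_\omega$ with $\|zr_nz\|<\epsilon$, and then
$\|z\xi_n\|^2\leq C\epsilon$. For $p>n$ we have $z\xi_p=k_p(Q)z\xi_n$, whence
$\|zr_pz\|\leq C^2\epsilon$.

The spectrum of $Z$ is compact, so finitely many such $z$ suffice to have one of
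them equal to $1$ at each of its points. In every irreducible representation of
$R$ one of them acts as the identity. Hence $\|r_p\|\leq C^2\epsilon$ for all
large $p$.
\end{dm}

\begin{proposition}\label{gen}
Let $V$ be a comodule and $v\in V$. Write $\delta(v)=\sum_kv_k\ot u(\xi_k,\eta)$
with $\xi_k,\eta\in E$. Then $v=\vp(\eta)$, where
$\vp=\Pi(\sum_k\theta_{v_k,\xi_k})\in\Mor(E,V)$.
\end{proposition}
\begin{dm}
We construct a cointegral, as one does for cosemisimple Hopf algebras. Regard $B$
as a comodule and put $\gamma(b;\xi,\eta)=\ve(\Pi(\theta_{b,\xi})\eta)$. Applying
(\ref{nat}) to the colinear maps $b\mapsto b\,t(r)$ and $u(\xi',\cdot)$, we get
$\gamma(b\,t(r);\xi,\eta)=r\gamma(b;\xi,\eta)$ and
\begin{equation}\label{gamma}
\gamma(u(\xi',\eta');\xi,\eta)=\ip{\xi'}{\Pi(\theta_{\eta',\xi})\eta}.
\end{equation}
By Lemma \ref{pos}, the right side equals
$\gamma(\kappa(u(\xi,\eta));\eta',\xi')^*$. Every $b$ is a coefficient, so
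$\gamma(b;\xi,\eta)$ depends only on $b$ and $u(\xi,\eta)$, and it is bilinear in
them. As $\theta_{b\,s(r),\xi}=\theta_{b,\xi r^*}$, formula (\ref{coef}) shows
that we obtain a left $R$-linear map $\gamma:B\ot_tB\to R$. Moreover
$\gamma\Delta=\ve$, because $\Delta u(\xi,\eta)=\sum_iu(\xi,e_i)\ot u(e_i,\eta)$
and $\sum_i\theta_{e_i,e_i}=1$.

Give $V\ot_tB$ the coaction $1\ot\Delta$. Then $\delta$ and the maps
$b\mapsto w'\ot b$, for $w'\in V$, are colinear. So (\ref{nat}) gives
$\delta(\Pi(\theta_{w,\xi})\eta)=w^0\ot\Pi(\theta_{w^1,\xi})\eta$ for $w\in V$.
Applying the counit, we find
$\Pi(\theta_{w,\xi})\eta=w^0\gamma(w^1\ot u(\xi,\eta))$. Therefore
$$
\vp(\eta)=(1\ot\gamma)(\delta\ot1)\delta(v)=(1\ot\gamma\Delta)\delta(v)=v.
$$
\end{dm}

\begin{example}\rm
Let $\mathcal C$ be a rigid $C^*$-tensor category with simple unit, and let
$U\mapsto E_U$ be a unitary tensor functor into finitely generated
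$R$-correspondences. Suppose that $R$ has a faithful state $\mu$. The coend
$B=\bigoplus_{x\in\mathrm{Irr}\,\mathcal C}\ov{E_x}\oc E_x$ is a bialgebroid
\cite{Hai}, and the $E_U$ are comodules, with $u(\xi,\eta)=\bar\xi\ot\eta$ on
$E_x$. Put $\kappa(\bar\xi\ot\eta)=\bar\eta\ot\xi$. Define
$h(\bar r\ot r')=r^*\mu(r')$ on the summand of the unit object and $h=0$ on the
others. Then (H) holds.

Comparing coefficients shows that all colinear maps $E_U\to E_{U'}$ come from
$\mathcal C$. For a vector $v$ of a comodule $V$, write
$\delta(v)=\sum_k\vp_k\ot\eta_k$ with $\vp_k\in\Hom_R(E_{x_k},V)$ and linearly
independent $\eta_k\in E_{x_k}$. Coassociativity makes each $\vp_k$ colinear, and
$v=\sum_k\vp_k(\eta_k)$. So a unitary corepresentation is a quotient, and by polar
decomposition a subobject, of some $E_U$. Hence (PW) holds and
$\U\simeq\mathcal C$. This gives compact quantum groupoids over infinite
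dimensional noncommutative bases.
\end{example}

\section{Coactions of compact quantum groupoids on unital $C^*$-algebras}

\begin{definition}\label{staralg}
A $\G$-$*$-algebra is a unital $*$-algebra $\A$ with a unital $*$-homomorphism
$\alpha:R\to\A$ and a comodule structure $\fa(x)=x^0\ot x^1$, whose $R$-bimodule
structure is the one given by $\alpha$, such that $\fa(1)=1\ot1$,
$\fa(xy)=x^0y^0\ot x^1y^1$ and
\begin{equation}\label{star}
(1\ot\kappa(x^1))\,\fa\big((x^0)^*\big)=x^*\ot1\qquad(x\in\A).
\end{equation}
\end{definition}

The left side of (\ref{star}) is well defined by (\ref{tak}). In general
$\A\ot_tB$ has no involution, and (\ref{star}) replaces the condition
$\fa(x^*)=\fa(x)^*$. For $\vp\in\Mor(E,\A)$ define the bimodule map
$\vp^\sharp:\ov E\to\A$ by $\vp^\sharp(\bar\xi)=\vp(\xi)^*$.

\begin{lemma}\label{sharp}
Assume all conditions of Definition \ref{staralg} except (\ref{star}), and let
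$\vp\in\Mor(E,\A)$. Then (\ref{star}) holds on $\vp(E)$ if and only if
$\vp^\sharp$ is colinear.
\end{lemma}
\begin{dm}
By the zigzag identities, $\vp^\sharp$ is colinear if and only if
$w=(1\ot\vp^\sharp)c=\sum_ie_i\ot\vp(e_i)^*$ is invariant. The equality
$\delta(w)=w\ot1$ can be tested by applying the maps $\ip\xi\cdot$ to the first
factor. By (\ref{tak}) it then reads
$$
\sum_i(1\ot u(\xi,e_i))\,\fa(\vp(e_i)^*)=\vp(\xi)^*\ot1 .
$$
This is (\ref{star}) for $x=\vp(\xi)$, because
$\fa(x)=\sum_i\vp(e_i)\ot u(e_i,\xi)$.
\end{dm}

In particular $\A^\G$ is a $*$-subalgebra. It contains the self-adjoint element
$d_\vp=\sum_i\vp(e_i)\vp(e_i)^*$, which is the image of $c$ under the colinear map
$\xi\ot\bar\eta\mapsto\vp(\xi)\vp(\eta)^*$.

\begin{lemma}\label{bound}
Let $\A$ be a $\G$-$*$-algebra such that $\A^\G$ is a $C^*$-algebra.

(i) For $\vp\in\Mor(E,\A)$ and $\xi\in E$, the element
$\|d_\vp\|\,\|\xi\|^2-\vp(\xi)\vp(\xi)^*$ is a finite sum of elements $yy^*$.

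(ii) $\A$ has a largest $C^*$-seminorm. For any $C^*$-norm on $\A$, the operator
norm on $\Mor(E,\A)$ is equivalent to $\vp\mapsto\|d_\vp\|^{1/2}$.
\end{lemma}
\begin{dm}
The map $\theta_{\xi,\eta}\mapsto\vp(\xi)\vp(\eta)^*$ sends $1\in\mathcal L(E)$ to
$d_\vp$. The positive operator $\|\xi\|^2-\theta_{\xi,\xi}$ is a finite sum of
operators $\theta_{\zeta,\zeta}$, and $\|d_\vp\|-d_\vp$ has a square root in
$\A^\G$. This proves (i). Hence every $C^*$-seminorm satisfies
$\|\vp(\xi)\|^2\leq\|d_\vp\|\,\|\xi\|^2$, and Proposition \ref{gen} gives a
largest one. A $C^*$-norm restricts to the norm of $\A^\G$, so it also satisfies
$\|d_\vp\|\leq\sum_i\|\vp(e_i)\|^2$.
\end{dm}

\begin{definition}\label{calg}
A core is a $\G$-$*$-algebra $\A$ admitting a $C^*$-norm for which all the spaces
$\Mor(E,\A)$ are complete. A unital $\G$-$C^*$-algebra is the enveloping
$C^*$-algebra $A$ of a core, together with this core $\A\subset A$. A unital
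$*$-homomorphism is equivariant if it restricts to a colinear map between the
cores.
\end{definition}

The fixed point algebra $\A^\G=\Mor(R,\A)$ of a core is a $C^*$-algebra. By Lemma
\ref{bound}, the envelope exists and the completeness condition does not depend on
the $C^*$-norm. This condition expresses that the spectral subspaces are closed.
Equivariant unital $*$-homomorphisms are the same as colinear unital
$*$-homomorphisms of cores.

\section{From coactions to module categories over $\U$}

{\bf 1. Module categories with a generator.}
A left $\U$-module $C^*$-category is a $C^*$-category $\M$ with a bilinear
$*$-functor $\bt:\U\times\M\to\M$ and coherent unitary associativity and unit
constraints. We omit the constraints from the notation. As in \cite{VV1}, $\M$ is
assumed to be closed under subobjects. An object $m$ is a {\em generator} if every
object admits an isometry into some $E\bt m$.

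A morphism $(\M,m)\to(\M',m')$ is represented by a unitary module functor $\Phi$
and a unitary $w:\Phi(m)\to m'$. Two pairs $(\Phi,w)$ and $(\Phi',w')$ are
identified if there is a natural unitary module transformation $\nu:\Phi\to\Phi'$
with $w'\nu_m=w$. This defines the category (ii) of Theorem \ref{main}.

Let $\M_0$ have the objects of $\U$ and the morphism spaces
$\M_0(E,F)=\M(E\bt m,F\bt m)$. Call a linear $*$-functor $\Phi_0:\M_0\to\M_0'$
{\em strict} if it is the identity on objects and $\Phi_0(S\bt T)=S\bt\Phi_0(T)$
for all morphisms $S$ of $\U$ and $T$ of $\M_0$.

\begin{lemma}\label{strict}
Morphisms $(\M,m)\to(\M',m')$ correspond bijectively to strict functors
$\M_0\to\M_0'$, compatibly with composition.
\end{lemma}
\begin{dm}
A pair $(\Phi,w)$ gives unitaries $w_E:\Phi(E\bt m)\to E\bt m'$ and the strict
functor $\Phi_0(T)=w_F\Phi(T)w_E^*$, which depends only on the class of the pair.
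Suppose that $\Phi_0=\Phi_0'$. For an isometry $v:n\to E\bt m$ put
$\nu_n=\Phi'(v)^*w_E'^*w_E\Phi(v)$. This is independent of $v$ and identifies the
two pairs. Finally, $\M$ is unitarily equivalent, as a module category, to the
category of pairs $(E,p)$ with $p$ a projection in $\M_0(E,E)$. A strict functor
extends to these pairs by $(E,p)\mapsto(E,\Phi_0(p))$.
\end{dm}

{\bf 2. The category $\D_A$.}
Let $A$ be a unital $\G$-$C^*$-algebra with core $\A$. The comodule $E\ot\A$ is a
right $\A$-module with inner product
$\ip{\xi\ot x}{\eta\ot y}=x^*\alpha(\ip\xi\eta)y$. A frame identifies it with a
direct summand of some $\A^n$. So it is dense in the Hilbert module $E\ot_RA$, and
every $\A$-linear map $T:E\ot\A\to F\ot\A$ is bounded and has an $\A$-linear
adjoint.

\begin{lemma}\label{DA}
The formula $\vp_T(\bar\eta\ot\xi)=\ip{\eta\ot1}{T(\xi\ot1)}$ gives a bijection
from the colinear $\A$-linear maps $T:E\ot\A\to F\ot\A$ onto $\Mor(\ov F\ot E,\A)$.
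These maps are the morphisms of a $C^*$-category.
\end{lemma}
\begin{dm}
If $(f_j)$ is a frame of $F$, the inverse is given by
\begin{equation}\label{inv}
T(\xi\ot x)=\sum_jf_j\ot\vp_T(\bar f_j\ot\xi)\,x .
\end{equation}
Both formulas are built from $\ev_F$, $\coev_F$ and the unit and product of $\A$,
so they preserve colinearity. Both are continuous, so the space of these $T$ is
complete. Finally $\vp_{T^*}(\bar\xi\ot\eta)=\vp_T(\bar\eta\ot\xi)^*$, which is
colinear by Lemma \ref{sharp} and (\ref{three}).
\end{dm}

Let $\D_A$ be the completion of this category under subobjects. Its objects may be
viewed as the equivariant direct summands of the Hilbert modules $E\ot_RA$. The
tensor product of comodules makes it a left $\U$-module $C^*$-category. It is
generated by the object $R\ot\A$, which we denote by $A$, and $\End(A)=\A^\G$. An
equivariant homomorphism $f:A\to A'$ gives the strict functor
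$T\mapsto T\ot_\A1_{\A'}$, which replaces $\vp_T$ by $f\circ\vp_T$. This defines
the functor of Theorem \ref{main}.

\section{From module categories over $\U$ to coactions}

Fix $(\M,m)$ and put $P(E)=\M(E\bt m,m)$. For $X\in P(E)$ and $T\in\Mor(F,E)$
write $X\cdot T=X(T\bt1)\in P(F)$. Let $\A_\M$ be the vector space generated by
symbols $[X,\xi]$, bilinear in $X\in P(E)$ and $\xi\in E$, subject to
\begin{equation}\label{rel}
[X\cdot T,\eta]=[X,T\eta].
\end{equation}
There is no set-theoretic difficulty, since $\U$ is essentially small. By taking
direct sums, every element can be written as a single symbol. As the cokernel of a
colinear map, $\A_\M$ is a comodule with $\fa[X,\xi]=[X,\xi^0]\ot\xi^1$.

\begin{lemma}\label{spec}
The map $X\mapsto[X,\cdot]$ is a bijection $P(E)\to\Mor(E,\A_\M)$.
\end{lemma}
\begin{dm}
By (\ref{hom}) and (\ref{nat}) there is a well defined linear map
$$
\rho:\Hom_R(E,\A_\M)\to P(E),\qquad
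\rho(\theta_{[Y,\eta],\xi})=Y\cdot\Pi(\theta_{\eta,\xi}).
$$
We have $\rho([X,\cdot])=X\cdot\Pi(1)=X$. Applying (\ref{nat}) to $[Y,\cdot]$
gives $[\rho(\vp),\cdot]=\Pi(\vp)$, which equals $\vp$ if $\vp$ is colinear.
\end{dm}

For $X\in P(E)$ put $X^\sharp=(\ev_E\bt1)(1_{\ov E}\bt X^*)\in P(\ov E)$. The
zigzag identity gives
\begin{equation}\label{zig}
(1_E\bt X^\sharp)(\coev_E\bt1)=X^*.
\end{equation}

\begin{lemma}\label{alg}
$\A_\M$ is a $\G$-$*$-algebra with the operations
$$
[X,\xi][Y,\eta]=[X(1_E\bt Y),\xi\ot\eta],\quad [X,\xi]^*=[X^\sharp,\bar\xi],\quad
\alpha(r)=[1_m,r].
$$
The map $X\mapsto[X,1]$ is a $*$-isomorphism of $\End(m)$ onto $\A_\M^\G$.
\end{lemma}
\begin{dm}
Since $\bt$ is a bifunctor, the product respects (\ref{rel}) and is associative.
We have $\alpha(r)[X,\xi]\alpha(r')=[X,r\xi r']$. The coaction is unital and
multiplicative by the definition of the tensor product of comodules.

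Let $e\in\Mor(G\ot E,R)$ and $\zeta\in G$ satisfy $e(\zeta\ot\cdot)=\ip\xi\cdot$.
Relation (\ref{rel}) for the morphism $J_e$ of (\ref{J}) gives
\begin{equation}\label{flex}
[X^\sharp,\bar\xi]=[(e\bt1)(1_G\bt X^*),\zeta].
\end{equation}
We use this four times. First, for $T\in\Mor(F,E)$ and $e=\ev_F(1\ot T^*)$ it
gives $[X^\sharp,\ov{T\eta}]=[(X\cdot T)^\sharp,\bar\eta]$, so the involution is
well defined. Second, apply it to $X^\sharp$ and $\bar\xi$ with $e=\coev_E^*$. By
the adjoint of (\ref{zig}),
$$
[X,\xi]^{**}=[(\coev_E^*\bt1)(1_E\bt X^{\sharp*}),\xi]=[X,\xi].
$$
Third, apply it to $X(1_E\bt Y)$ and $\xi\ot\eta$ with $e=\ev_F(1\ot\ev_E\ot1)$.
This gives
$$
([X,\xi][Y,\eta])^*=[Y^\sharp(1_{\ov F}\bt X^\sharp),\bar\eta\ot\bar\xi]
=[Y,\eta]^*[X,\xi]^*.
$$
Fourth, for $E=G=R$ and $e$ the multiplication, it gives $[X,r]^*=[X^*,r^*]$. So
$\alpha$ and $X\mapsto[X,1]$ are $*$-homomorphisms.

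The map $[X,\cdot]^\sharp=[X^\sharp,\cdot]$ is colinear, so (\ref{star}) follows
from Lemma \ref{sharp}. The last assertion is Lemma \ref{spec} for $E=R$.
\end{dm}

\begin{proposition}\label{core}
$\A_\M$ is a core.
\end{proposition}
\begin{dm}
Identify $D=\End(m)$ with $\A_\M^\G$, and let $\pi:\A_\M\to D$ be the projection
of Section 2. It is a $D$-bimodule map, since multiplication by an invariant
element is colinear. For $X\in P(E)$ and $T\in\Mor(E,E)$, relations (\ref{rel})
and (\ref{zig}) give
$$
[X(1_E\bt X^\sharp),(T\ot1)c]=X(T\bt1)X^*.
$$
With $T=1$ this says $d_{[X,\cdot]}=XX^*$. Let $x=[X,\xi]$. Since
$\pi_{E\ot\ov E}(\xi\ot\bar\xi)=(Q_\xi\ot1)c$, we also obtain
$$
\pi(xx^*)=X(Q_\xi\bt1)X^*\geq0 .
$$
Suppose that this vanishes. Then $X\cdot Q_\xi=0$, so $X\cdot f(Q_\xi)=0$ for
every continuous $f$ with $f(0)=0$. Proposition \ref{factor} gives
$x=[X,f(Q_\xi)\xi']=[X\cdot f(Q_\xi),\xi']=0$.

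Thus $\pi(x^*y)$ is a positive definite $D$-valued inner product on $\A_\M$. By
Lemma \ref{bound} (i), $\pi(y^*xx^*y)\leq\|X\|^2\|\xi\|^2\pi(y^*y)$. So left
multiplication extends to a $*$-representation on the completed Hilbert
$D$-module. It is faithful, as one sees on the vector $1$, and therefore defines a
$C^*$-norm. By Lemma \ref{bound} (ii), the operator norm of $[X,\cdot]$ is
equivalent to $\|X\|$. Since $P(E)$ is complete, so is $\Mor(E,\A_\M)$, by Lemma
\ref{spec}.
\end{dm}

Let $A_\M$ be the envelope of $\A_\M$. A strict functor $\Phi_0$ induces the
colinear unital $*$-homomorphism $[X,\xi]\mapsto[\Phi_0(X),\xi]$. By Lemma
\ref{strict}, $(\M,m)\mapsto A_\M$ is a functor from (ii) to (i).

\section{Equivalence of categories}

\begin{proposition}\label{one}
Let $A$ be a unital $\G$-$C^*$-algebra with core $\A$. Then
$\sigma[X,\xi]=X(\xi\ot1)$ defines an isomorphism of $\G$-$*$-algebras
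$\A_{\D_A}\to\A$, natural in $A$.
\end{proposition}
\begin{dm}
An element $X\in P(E)$ has the form $X(\xi\ot x)=\vp(\xi)x$ for a unique
$\vp\in\Mor(E,\A)$, and $\sigma[X,\xi]=\vp(\xi)$. So $\sigma$ is well defined,
colinear, unital, multiplicative and natural. From
$X^*(1)=\sum_ie_i\ot\vp(e_i)^*$ we get $X^\sharp(\bar\xi\ot1)=\vp(\xi)^*$, so
$\sigma$ preserves the involution. It is surjective by Proposition \ref{gen}.

Suppose that $\vp(\xi)=0$. Then $\vp Q_\xi=\Pi(\vp\,\theta_{\xi,\xi})=0$, that is,
$X\cdot Q_\xi=0$. Proposition \ref{factor} gives
$[X,\xi]=[X\cdot f(Q_\xi),\xi']=0$. Since every element is a single symbol,
$\sigma$ is injective.
\end{dm}

\begin{proposition}\label{two}
There is an invertible strict functor $K:\M_0\to(\D_{A_\M})_0$, natural in
$(\M,m)$.
\end{proposition}
\begin{dm}
The map $T\mapsto T^\flat=(\ev_F\bt1)(1_{\ov F}\bt T)$ is a bijection from
$\M_0(E,F)$ onto $P(\ov F\ot E)$, with inverse
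\begin{equation}\label{frob}
T=(1_F\bt T^\flat)\big((\coev_F\ot1_E)\bt1\big).
\end{equation}
Define $K(T)$ by $\vp_{K(T)}=[T^\flat,\cdot]$. By Lemmas \ref{DA} and \ref{spec},
$K$ is linear and bijective on each morphism space. It is natural, because strict
functors commute with $\flat$. For $Y\in P(G)=\M_0(G,R)$ we have
$K(Y)(\zeta\ot x)=[Y,\zeta]x$.

Let $Y\in P(G\ot F)$. By (\ref{inv}), (\ref{rel}) and (\ref{frob}),
\begin{align*}
K(Y)\big(\zeta\ot K(T)(\xi\ot1)\big)
&=\sum_j[Y,\zeta\ot f_j]\,[T^\flat,\bar f_j\ot\xi]\\
&=[Y(1_{G\ot F}\bt T^\flat),\zeta\ot\coev_F(1)\ot\xi]\\
&=[Y(1_G\bt T),\zeta\ot\xi].
\end{align*}
In other words,
\begin{equation}\label{char}
K(Y)(1_G\ot K(T))=K\big(Y(1_G\bt T)\big).
\end{equation}
These identities determine $K(T)$. Indeed, for $G=\ov F$ and $Y=\ev_F\bt1$ we have
$K(Y)(\bar\eta\ot w)=\ip{\eta\ot1}{w}$. Now $K(T')K(T)$ satisfies the identities
(\ref{char}) for $T'T$, and $1_G\ot K(T)$ satisfies those for $1_G\bt T$. By
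(\ref{rel}), $S\ot1$ satisfies those for $S\bt1_m$. So $K$ is a functor and
$K(S\bt T)=S\ot K(T)$.

By (\ref{frob}) it remains to check $K(X^*)=K(X)^*$ for $X\in P(E)$. As
$(X^*)^\flat=X^\sharp$, both sides send $1$ to $\sum_ie_i\ot[X,e_i]^*$.
\end{dm}

\noindent{\bf Proof of Theorem \ref{main}.}
The isomorphism of Proposition \ref{one} extends to the envelopes. Proposition
\ref{two} and Lemma \ref{strict} give a natural isomorphism
$(\M,m)\cong(\D_{A_\M},A_\M)$. So the functors of Sections 4 and 5 are
quasi-inverse to each other. The statement on fixed points is in Lemma \ref{alg}.
\hfill$\square$

\section{Finite quantum groupoids}

We prove Theorem \ref{finite}. Let $(B,\Delta,S,\ve)$ be a weak Hopf
$C^*$-algebra. In this section $\Delta$ takes values in $B\oc B$ and $\ve$ is
scalar. The counital maps
$$
\ve_s(b)=S(b_1)b_2=1_1\ve(b1_2),\qquad \ve_t(b)=b_1S(b_2)=\ve(1_1b)1_2
$$
have as images commuting $C^*$-subalgebras $B_s$ and $B_t$. The following facts do
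not require regularity \cite{BNS,NV}. We have $(S\circ*)^2=\mathrm{id}$ and
$\Delta(1)\in B_s\oc B_t$. The Haar measure $h_0$ is a faithful positive
functional which agrees with $\ve$ on $B_s$ and on $B_t$. The map
$E_t(b)=b_1h_0(b_2)$ is a faithful conditional expectation onto $B_t$.

\medskip
{\bf 1. The bialgebroid.}
Put $R=B_s$, $s(r)=r$ and $t(r)=S^{-1}(r)$. Then $B$ is a right bialgebroid with
counit $\ve_s$ and with the coproduct induced by $\Delta$. Its monoidal category
of comodules is that of the weak Hopf algebra $B$ (\cite[Sections 5 and 7]{Sch},
applied to $B^{\mathrm{op,cop}}$). Explicitly, $rvr'=v^0\ve(rv^1r')$, and the two
coactions correspond under the quotient map $V\oc B\to V\ot_tB$ and its section
\begin{equation}\label{section}
v\ot b\mapsto v1_1\ot b1_2 .
\end{equation}
Below, coactions take values in $V\oc B$. They satisfy
\begin{equation}\label{weak}
\begin{gathered}
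\delta(rvr')=v^0\ot rv^1r',\qquad
1_1v^0\ot1_2v^1=\delta(v)=v^01_1\ot v^11_2,\\
v^0\ve_s(v^1)=v,\qquad v^0\ot\ve_t(v^1)=1_1v\ot1_2 .
\end{gathered}
\end{equation}
The map $\kappa(b)=S(b)^*$ is an involutive conjugate linear automorphism which
reverses the coproduct. We have $\kappa(r)=S^{-1}(r^*)$ and
$\ve_s(\kappa(b))=b_2^*S(b_1)^*=\ve_s(b)^*$. So the bialgebroid is involutive.
Regularity says that $t$ preserves adjoints, and Section 2 does not ask for this.

\medskip
{\bf 2. Property (PW).}
Let $E$ be a finite dimensional comodule with a scalar product $(\cdot|\cdot)$,
and put $u_0(\xi,\eta)=(\xi|\eta^0)\eta^1$. Unitarity in the sense of \cite{VV1}
means that $\kappa(u_0(\xi,\eta))=u_0(\eta,\xi)$. Equivalently, $E$ is a
$*$-representation of the dual $C^*$-algebra.

Suppose that $(\xi|\eta)=\ve(\ip\xi\eta)$ for an $R$-valued form which is
$R$-linear in $\eta$. Since $\ve(r1_1)1_2=t(r)$, (\ref{weak}) gives
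$$
u_0(\xi,\eta)=\ve(\ip{\xi}{\eta^0}1_1)\,\eta^11_2=u(\xi,\eta).
$$
So our unitary corepresentations are unitary in the sense of \cite{VV1}, and
$\ip\xi\eta=\ve_s(u_0(\xi,\eta))$. Conversely, given a unitary scalar product,
this last formula defines a hermitian form, $R$-linear in $\eta$, with
$\ve(\ip\xi\eta)=(\xi|\eta)$. It is positive definite, because
$\ve(r^*\ip\xi\xi r)=(\xi r|\xi r)$ and $\ve$ is faithful and positive on $R$. So
the two notions agree, and so do the adjoints of morphisms.

In \cite{VV1} the unit object is $R$ with $(r|r')=\ve(r^*r')$. The tensor product
is the range of the orthogonal projection
$p(\xi\ot\eta)=\xi^0\ot\eta^0\,\ve(\xi^1\eta^1)$ on $E\oc F$. We have
$$
(\xi'\ot\eta'\,|\,p(\xi\ot\eta))=\ve\big(u(\xi',\xi)u(\eta',\eta)\big)
=\ve(\ip{\xi'\ot\eta'}{\xi\ot\eta}).
$$
Hence the two $C^*$-tensor categories agree. This category is rigid \cite{BS}.
Every finite dimensional comodule is a module over the dual $C^*$-algebra, so it
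can be made unitary. This applies to $B$, whose coefficients span $B$. Thus (PW)
holds.

\medskip
{\bf 3. Property (H).}
Put $h=S\circ E_t$. Then $h(1)=1$ and $h(b\,t(r))=rh(b)$. Since $S=\ve_s$ on
$B_t$ and $h_0=\ve E_t$, we have $h(b)=1_1h_0(b1_2)$. By (\ref{weak}),
\begin{equation}\label{weakpi}
v^0h(v^1)=v^0h_0(v^1)
\end{equation}
in every comodule. For the comodule $B$ this says $b_1h(b_2)=E_t(b)=t(h(b))$. For
the comodule $R$ it says $\mu=E_t|_R$, which is positive and faithful. Let
$r\geq0$, and let $z\in Z$ be the kernel projection of $\mu(r)$. Then $\mu(zr)=0$,
so $zr=0$ and $r\in\mu(r)R$. Thus (H) holds.

\medskip
{\bf 4. Coactions.}
In \cite{VV1}, a coaction on a unital $*$-algebra $\A$ is a coassociative counital
$*$-homomorphism $\fa:\A\to\A\oc B$ such that $e:=\fa(1)\in\A\oc B_t$. We show
that this is equivalent to Definition \ref{staralg}.

Given such an $\fa$, put $\alpha(r)=r\cdot1$. Then
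$\fa(\alpha(r))=(1\ot r)e=e(1\ot r)$. As $\fa$ is injective, $\alpha$ is a unital
$*$-homomorphism which induces the bimodule structure. The image of $e$ in
$\A\ot_tB$ has the form $y\ot1$, and the counit gives $y=1$. So all conditions of
Definition \ref{staralg} hold, except possibly (\ref{star}). Conversely, assume
these conditions and lift the coaction by (\ref{section}). Then
$e=\alpha(1_1)\ot1_2$ is a projection in $\A\oc B_t$. By (\ref{weak}),
$e\fa(x)=\fa(x)=\fa(x)e$, so the lifted coaction is multiplicative.

Under (\ref{section}), condition (\ref{star}) becomes
\begin{equation}\label{wstar}
(1\ot S(x^1)^*)\,\fa((x^0)^*)=(x^*\ot1)e .
\end{equation}
If $\fa$ preserves adjoints, the left side is
$(x^0\ot\ve_t(x^1))^*=(e(x\ot1))^*$, so (\ref{wstar}) holds. Conversely, apply
(\ref{wstar}) to $x^0$ and multiply on the left by $1\ot(x^1)^*$. The right side
becomes $\fa(x)^*e=\fa(x)^*$. By (\ref{weak}), the left side becomes
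$$
(1\ot\ve_s(x^1)^*)\,\fa((x^0)^*)=\fa\big((x^0\alpha(\ve_s(x^1)))^*\big)=\fa(x^*).
$$

It remains to see that the cores are exactly the $\G$-$*$-algebras which are
$C^*$-algebras. On a $C^*$-algebra $\fa$ is continuous, so $\Mor(E,\A)$ is closed
and $\A$ is a core. Conversely, let $\A$ be a core with envelope $A$. The
$*$-homomorphism $\fa:\A\to A\oc B$ is bounded. Choose a basis $u(\xi_k,\eta)$ of
$B$ with $\xi_k,\eta\in E$. Proposition \ref{gen} gives $x=\vp_x(\eta)$ with
$\vp_x\in\Mor(E,\A)$. By the formula given there and (\ref{weakpi}), the linear
map $x\mapsto\vp_x$ is bounded. If $x_n\in\A$ converges to $y\in A$, then
$\vp_{x_n}$ converges to some $\vp\in\Mor(E,\A)$, and $y=\vp(\eta)\in\A$. So
$\A=A$, and Theorem \ref{finite} is proved. \hfill$\square$

\section{Compact groupoids and the role of the axioms}

{\bf 1. Representative functions.}
Let $\Gamma$ be a compact Hausdorff groupoid with unit space $Y$, and put
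$R=C(Y)$. An arrow $g$ goes from $g_-$ to $g_+$. Let $(\lambda^y)$ be a left Haar
system, so that $\lambda^y$ has support $\{g:g_+=y\}$. Its total mass is a
positive continuous invariant function of $y$, so we may assume that it is $1$. We
identify a unitary representation on a vector bundle with its module of sections
$E$. The coefficients
$$
u(\xi,\eta)(g)=\ip{\xi(g_+)}{g\,\eta(g_-)}
$$
form a $*$-subalgebra $B\subset C(\Gamma)$. Put $s(f)(g)=f(g_-)$ and
$t(f)(g)=f(g_+)$.

\begin{lemma}\label{embed}
Let $(W_y)$ be vector spaces and let $V\subset\prod_yW_y$ be an $R$-submodule. The
map $V\ot_tB\to\prod_gW_{g_+}$, $v\ot b\mapsto(b(g)v(g_+))_g$, is injective.
\end{lemma}
\begin{dm}
Write an element as $w=\sum_kv_k\ot u(\xi_k,\eta)$ and put
$\vp=\sum_k\theta_{v_k,\xi_k}$, with fibre maps $\vp_y:E_y\to W_y$. Then
$w=\sum_i\vp(e_i)\ot u(e_i,\eta)$, and its image is
$g\mapsto\vp_{g_+}(g\eta(g_-))$. Suppose that this is zero. Then $\vp_yQ(y)=0$,
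where
$$
Q(y)=\int\theta_{g\eta(g_-),\,g\eta(g_-)}\,d\lambda^y(g)
$$
is a positive intertwiner. Since $y$ is in the support of $\lambda^y$, the vector
$\eta(y)$ is in the range of $Q(y)$. By Dini's theorem, $(1+nQ)^{-1}\eta\to0$
uniformly. So $\eta$ is in the closure of $QE$, and $\eta=T\eta'$ with $T=f(Q)$
and $f(0)=0$. Now $\vp T=0$ and $u(\xi_k,T\eta')=u(T^*\xi_k,\eta')$. Hence
$w=\sum_i\vp T(e_i)\ot u(e_i,\eta')=0$.
\end{dm}

The lemma applies to $V=B\subset\prod_yC(\{g:g_-=y\})$, and it can be iterated. So
identities in tensor products with $B$ can be checked pointwise. In particular
$$
\Delta(b)(g,g')=b(gg'),\qquad \ve(b)=b|_Y,\qquad \kappa(b)(g)=\ov{b(g^{-1})}
$$
make $B$ an involutive bialgebroid $\G$. A coaction on the sections of a vector
bundle is the same as a continuous linear action, by
$\delta(\eta)(g)=g\eta(g_-)$. Thus $\U=\mathrm{Rep}(\Gamma)$, and conjugate
bundles give (PW). The map $h(b)(y)=\int b\,d\lambda^y$ satisfies (H). Indeed, if
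$f\geq0$ and $f(y)>0$, then $\mu(f)(y)>0$, which gives full support. So $\G$ is a
compact quantum groupoid. The question is whether it detects all actions of
$\Gamma$.

\medskip
{\bf 2. Continuous actions.}
A unital {\em $\Gamma$-algebra} (see \cite{LG}) is a unital $C^*$-algebra $A$ with
a central unital $*$-homomorphism $R\to A$ and isomorphisms
$\beta_g:A_{g_-}\to A_{g_+}$ of its fibres such that
$\beta_{gg'}=\beta_g\beta_{g'}$. The action must be continuous: for $x\in A$, the
section $g\mapsto\beta_g(x(g_-))$ is a uniform limit of finite sums
$\sum_kf_k(g)x_k(g_+)$ with $f_k\in C(\Gamma)$ and $x_k\in A$. Such limits have
upper semicontinuous norm, and their integrals against $(\lambda^y)$ belong to
$A$. Morphisms are the unital $R$-linear $*$-homomorphisms commuting with $\beta$.

For $f\in C(\Gamma)$, $x\in A$ and $\psi\in\Hom_R(E,A)$ put
$$
(f*x)(y)=\int f(g)\beta_g(x(g_-))\,d\lambda^y(g),\qquad
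\tilde\Pi(\psi)_y=\int\beta_g\psi_{g_-}g^{-1}\,d\lambda^y(g).
$$
Then $\|f*x\|\leq\|f\|\,\|x\|$, and $\tilde\Pi$ is a bounded projection onto the
equivariant maps, those with $\beta_g\psi_{g_-}=\psi_{g_+}g$. Moreover
\begin{equation}\label{conv}
\tilde\Pi(\theta_{x,\eta})\xi=\ov{u(\xi,\eta)}*x .
\end{equation}
Let $A^\circ$ be the union of the ranges of all equivariant $R$-linear maps
$E\to A$. Direct sums, tensor products and conjugates show that it is a
$*$-subalgebra. By Lemmas \ref{embed} and \ref{sharp}, it is a $\G$-$*$-algebra
with $\fa(x)(g)=\beta_g(x(g_-))$. The space $\Mor(E,A^\circ)$ consists of the
equivariant maps, so it is complete. Thus $A^\circ$ is a core. The category $\D_A$
in Theorem \ref{classical} is the one attached to this core. It consists of the
$\Gamma$-equivariant direct summands of the modules $E\ot_RA$.

\begin{lemma}\label{env}
The envelope $A$ of any core $\A$ is, functorially, a $\Gamma$-algebra with
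$A^\circ=\A$.
\end{lemma}
\begin{dm}
As $B$ is commutative, $rv=vr$ in every comodule. So $\alpha(R)$ is central in
$A$. For $g\in\Gamma$ consider the homomorphism $\A\to A_{g_+}$,
$x\mapsto\fa(x)(g)$. For $\vp\in\Mor(E,\A)$ it sends $\vp(\eta)$ to
$\vp_{g_+}(g\eta(g_-))$. By Proposition \ref{gen} and Lemma \ref{sharp}, it
preserves adjoints, and so it extends to $A$. It sends $\alpha(f)$ to $f(g_-)$, so
it induces $\beta_g:A_{g_-}\to A_{g_+}$ with $\beta_g\vp_{g_-}=\vp_{g_+}g$. The
axioms of a continuous action hold on the elements $\vp(\eta)$, hence everywhere
by density. For the same reason the construction is functorial.

Clearly $\A\subset A^\circ$. Let $\psi:E\to A$ be equivariant. Approximating the
elements $\psi(e_i)$, we write $\psi$ as a limit of maps $\psi_n\in\Hom_R(E,\A)$.
Then $\Pi(\psi_n)=\tilde\Pi(\psi_n)\to\psi$. Since $\Mor(E,\A)$ is complete,
$\psi(E)\subset\A$.
\end{dm}

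\noindent{\bf Proof of Theorem \ref{classical}.}
For a $\Gamma$-algebra $A$, let $A'$ be the envelope of $A^\circ$ and let
$q:A'\to A$ be the canonical morphism. By Lemma \ref{env}, $q$ is an isomorphism
on cores. By that lemma and Theorem \ref{main}, our functor is an equivalence if
and only if $q$ is always an isomorphism.

The map $q$ is always injective. Indeed, let $x\geq0$ be in its kernel. Then $1*x$
is in the kernel too, and it is in the core by (\ref{conv}), so $1*x=0$. For each
$y$, the integrand defining $(1*x)(y)$ is continuous and positive on the support
of $\lambda^y$. So it vanishes at $g=y$, and $x=0$.

Suppose that $B$ separates points, so that it is dense in $C(\Gamma)$. By
(\ref{conv}), every $f*x$ lies in the closure of $A^\circ$. Given $x$ and
$\epsilon>0$, the set where $\|\beta_g(x(g_-))-x(g_+)\|<\epsilon$ is an open
neighbourhood of $Y$. Choose $f\geq0$ supported there and strictly positive on
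$Y$. Dividing by the function $g\mapsto\int f\,d\lambda^{g_+}$, we may assume that
all its integrals are $1$. Then $\|f*x-x\|\leq\epsilon$. So $q$ is surjective.

Suppose that $B$ does not separate points. Take $A=C(\Gamma)$, with structure map
$s$ and $(\beta_gf)(k)=f(kg)$. This action is continuous by the Stone-Weierstrass
theorem. If $\vp:E\to A$ is equivariant, then
$\vp(\eta)|_Y=\ip\xi\eta$ for some $\xi\in E$, and equivariance gives
$\vp(\eta)=u(\xi,\eta)$. So $A^\circ\subset B$, and $q$ is not surjective.
\hfill$\square$

\begin{example}\rm
If a compact group $K$ acts on a compact space $Y$, the groupoid $K\ltimes Y$
satisfies the condition of Theorem \ref{classical}, and $Z=C(Y/K)$. The condition
fails for the bundle of groups $\mathbb T^2$ over a circle with monodromy
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The weights of a
representation form a finite subset of $\mathbb Z^2$ invariant under the
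monodromy, so they are all zero. Groupoids with too few representations are well
known, see \cite{EM,Tr}.
\end{example}

{\bf 3. The Haar integral is needed.}

\begin{example}\label{germs}\rm
Let $Y=\mathbb R/\mathbb Z$ and $R=C(Y)$. Let $B=(R\oc R)/I$, where $I$ is the
ideal of functions vanishing near the diagonal. Put $t(f)=f\ot1$ and $s(f)=1\ot f$.
Partitions of unity give functions $\chi\in R\oc R$ which equal $1$ near the
diagonal and are supported arbitrarily close to it. Let $V$ be an $R$-module of
functions on $\mathbb R$. If $w\in V\oc R$ vanishes on a strip $|x-x'|<\epsilon$,
then $w=w(1-\chi)$ for such a $\chi$. So $V\ot_tB$ is the space of germs, along
these strips, of elements of $V\oc R$. Using $\chi(x,x')\chi(x',x'')$, one gets
the same description of $V\ot_tB\ot_tB$. Consequently
$$
\Delta(b)(x,x',x'')=b(x,x''),\quad \ve(b)(x)=b(x,x),\quad
\kappa(b)(x,x')=\ov{b(x',x)}
$$
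make $B$ an involutive bialgebroid.

Complex vector bundles on $Y$ are trivial. So a unitary corepresentation is a
unitary matrix $u$ over $B$ with $u(x,x')u(x',x'')=u(x,x'')$. The complex conjugate
matrix gives its conjugate, and the coefficients of $R$ span $B$. Thus (PW) holds.

Let $\A=R+C_c(\mathbb R)\subset C_b(\mathbb R)$ and $\fa(f)(x,x')=f(x')$. This
germ belongs to $\A\ot_tB$. Indeed, for $f$ supported in a short interval it
equals $\psi(x)\sum_nf(x'+n)$, where $\psi$ is a bump function equal to $1$ around
that interval. Evaluating germs shows that $\A$ is a $\G$-$*$-algebra.

A colinear map $E\to\A$ is a row of functions with $\vp(x')=\vp(x)u(x,x')$ on some
strip. If it vanishes at one point, it vanishes everywhere. This has two
consequences. First, the spaces $\Mor(E,F)=\Mor(\ov F\ot E,R)$ are finite
dimensional, so $\U$ is a rigid $C^*$-tensor category with simple unit. Second,
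the component of $\vp$ in the direct summand $C_c(\mathbb R)$ is zero, so
$\Mor(E,\A)=\Mor(E,R)$. Hence $\A$ is a core, with envelope $A=R+C_0(\mathbb R)$.
The proper inclusion $R\subset A$ induces an isomorphism $\D_R\to\D_A$. So Theorem
\ref{main} fails if (H) is omitted.
\end{example}

\end{document}
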